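\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{\bf Regular torifications\\[0.5cm]
\large\bf Stratifications of flag varieties and Chevalley groups by tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A torification of a scheme is a decomposition into split tori. It is called \emph{regular} if the closure of each torus is a union of tori. L\'opez Pe\~na and Lorscheid introduced this condition in their approach to geometry over the field with one element. Toric varieties satisfy it, but the existence of regular torifications has remained open for the other basic examples of the theory and for torified varieties in general.

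We prove that every flag variety of a split reductive group, every Schubert variety in it and the group itself have regular torifications over $\Z$. The main tool is an explicit automorphism of affine space that pushes the points at infinity of every $k$-dimensional coordinate subspace of a Schubert cell into cells of dimension less than $k$. The general question has a negative answer: we construct a smooth torified surface without a regular torification. We also show that a flag variety of dimension at least two has infinitely many non-isomorphic regular torifications.
\end{abstract}

\begin{footnotesize}\tableofcontents\end{footnotesize}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The number of $\F_q$-rational points of a flag variety or a Chevalley group is a polynomial in $q-1$ with non-negative coefficients. L\'opez Pe\~na and Lorscheid \cite{LL} took the geometric reason for this as a definition. A \emph{torification} of a scheme over $\Z$ is a decomposition into locally closed split tori, and it serves as a descent datum to $\F_1$. This notion is closely related to the geometries over $\F_1$ of Soul\'e \cite{Soule} and of Connes and Consani \cite{CC}. Its basic examples are toric varieties, Schubert varieties and Chevalley groups.

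The orbits of a toric variety have a further property: the closure of an orbit is a union of orbits. A torification with this property is called \emph{regular}. Regularity was introduced in \cite{LL} as a possible way to rigidify the choice of a torification, and it appears among the levels of $\F_1$-structures of Manin and Marcolli (see \cite[Section 2.1]{MM} and \cite{LMM}). This raises the problem of existence. Does every torified variety have a regular torification? If not, do at least Grassmannians, flag varieties and Chevalley groups have one? To our knowledge, neither question has been answered.

For a flag variety, the problem can be stated without reference to $\F_1$: it asks for a stratification by tori. The best known refinement of the Bruhat decomposition is Deodhar's decomposition into products of tori and affine spaces \cite{Deodhar}. Dudas \cite{Dudas} showed that it is not a stratification in general; see Marcott \cite{Marcott} for Grassmannians. Cass, van den Hove and Scholbach \cite[Cor.\ 3.44]{CHS} refine it on a single intersection of opposite Schubert cells, with pieces that may still have affine factors. This does not address the closures of tori in the whole flag variety.

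In this paper, we answer both questions.

\subsubsection*{A first example}

Any coordinate system on a cell $\A^n$ cuts it into $2^n$ tori, according to which coordinates vanish. Inside the cell, closures behave as required. The difficulty lies at infinity.

Consider the Grassmannian $\Gr(2,5)$ with the coordinates given by reduced echelon forms. Its two largest cells consist of the row spaces of the matrices
\[
 \begin{pmatrix}1&0&a_1&a_2&a_3\\0&1&b_1&b_2&b_3\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}1&x&0&u_1&u_2\\0&0&1&v_1&v_2\end{pmatrix}.
\]
The closure of the subspace $a_2=a_3=0$ of the first cell is the locus where the second, fourth and fifth columns have rank at most one. In the second cell, this locus meets the torus $\{x=0,\ u_1u_2v_1v_2\neq0\}$ in the hypersurface $u_1v_2=u_2v_1$. Thus this torification is not regular.

\subsubsection*{Coordinates that are generic at infinity}

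We do not try to match the coordinates of different cells. Instead, we choose coordinates such that the closure of a $k$-dimensional coordinate subspace of a cell meets no other cell of dimension $k$ or more. Since the boundary of the subspace has pure dimension $k-1$, it is then a union of entire cells. Consequently, each cell can be treated separately.

To find such coordinates, we view the cell as the open part of a Bott-Samelson variety, which is a tower of $\P^1$-bundles. Let $t_1,\dotsc,t_n$ be the fibre coordinates and consider an arc that leaves the cell. If $t_i$ has a much larger pole along the arc than $t_1,\dotsc,t_{i-1}$, then the arc ends on the $i$-th boundary divisor. We call such an index a \emph{record}. We construct coordinates $y_1,\dotsc,y_n$ with the property that an arc on which $m$ of them vanish has at least $m+1$ records. The construction uses high powers of the variables, as does Nagata's proof of the Noether normalization lemma \cite{Nagata}, and it works in all characteristics at once.

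\subsubsection*{Results}

Let $G$ be a split reductive group scheme over $\Z$ and $P$ a standard parabolic subgroup. We prove the following statements.
\begin{enumerate}
\item The flag variety $G/P$ has a regular torification that refines the Bruhat decomposition. It restricts to a regular torification of every Schubert variety (Theorem \ref{thm: flag varieties}).
\item If $G/P$ has dimension at least two, then it has infinitely many non-isomorphic regular torifications (Corollary \ref{cor: non-uniqueness}). Thus regularity does not determine the torification.
\item The group $G$ has a regular torification that refines the Bruhat decomposition (Theorem \ref{thm: chevalley groups}).
\item There are a smooth quasi-projective surface and an integral projective surface over $\Z$ that are torified, but have no regular torification (Theorem \ref{thm: counterexamples}).
\end{enumerate}
By base change, the first and the third statement hold over every field.

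\subsubsection*{Remarks and open problems}

Our strata are explicit, but they have large degree, and they are in general not stable under a maximal torus of $G$. The projective surface in the fourth statement is not normal. The following questions remain open.
\begin{itemize}
\item Does $G/P$ have a regular torification that is stable under a maximal torus, or one that refines the decomposition into projected Richardson varieties?
\item Does every smooth projective torified variety have a regular torification?
\end{itemize}

\subsubsection*{Content overview}

Section \ref{section: background} contains the definitions and three preliminary lemmas. In Section \ref{section: coordinates}, we construct the coordinates and prove the estimate for the number of records. In Section \ref{section: towers}, we deduce a criterion for a cellular scheme to have a regular torification. Section \ref{section: groups} treats flag varieties and Chevalley groups, and Section \ref{section: counterexamples} contains the counterexamples. Appendix \ref{app: examples} illustrates the constructions in dimension two.

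\section{Background on torifications}
\label{section: background}

In this section, we fix our terminology and collect the facts on boundaries and poles that are used later on.

\subsection{Notations and conventions}

Apart from spectra of fields and valuation rings and base changes to fields, all schemes are separated and of finite type over $\Z$. A \emph{torus of dimension $d$} is a scheme isomorphic to $\G_{m,\Z}^d$, and a \emph{cell of dimension $d$} is a scheme isomorphic to $\A^d_\Z$. Both have Krull dimension $d+1$. We write $[n]=\{1,\dotsc,n\}$, and we give the closure $\overline Z$ of a subscheme $Z$ its reduced structure.

Let $R$ be a discrete valuation ring with fraction field $K$ and valuation $\nu$. The \emph{pole order} of $x\in K$ is
\[
 \deg x \quad=\quad \max\{0,-\nu(x)\}.
\]
Thus $\deg x=0$ if and only if $x\in R$. We will use repeatedly that if one term of a sum has a larger pole order than all the others, then the sum has the same pole order as this term.

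\subsection{Regular torifications}

A \emph{decomposition} of a scheme $X$ is a finite family of locally closed subschemes whose underlying sets form a partition of $X$. It is a \emph{stratification} if the closure of each member is a union of members.

\begin{df}[\cite{LL}]
A \emph{torification} of $X$ is a decomposition of $X$ into tori. It is \emph{regular} if it is a stratification.
\end{df}

The same definition applies over a field. We call two torifications of $X$ \emph{isomorphic} if an automorphism of $X$ maps the tori of one onto the tori of the other.

\begin{lemma}\label{lemma: base change}
The base change of a regular torification to a field is regular.
\end{lemma}

\begin{proof}
Closures commute with flat base change, so it suffices to consider $\F_p$. Let $T$ be a torus of dimension $d$ of the torification. Since $\overline T$ is integral and flat over $\Z$, its fibre over $p$ has pure dimension $d$. This fibre is the union of $T_{\F_p}$ and of tori of dimension less than $d$. Hence it is the closure of $T_{\F_p}$.
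\end{proof}

\begin{lemma}\label{lemma: purity}
Let $Z\subset X$ be a locally closed subscheme that is a cell of dimension $k$. Then every irreducible component of $\overline Z-Z$ has Krull dimension $k$.
\end{lemma}

\begin{proof}
The scheme $Z$ is affine, open and dense in the separated Noetherian scheme $\overline Z$. Therefore its complement has pure codimension one (see \cite[21.12.7]{EGA4}). The claim follows since $\overline Z$ is an integral scheme of finite type over $\Z$ of Krull dimension $k+1$.
\end{proof}

\subsection{Poles along arcs}

An \emph{arc} in a scheme $Y$ is a morphism $\gamma:\Spec R\to Y$ where $R$ is a discrete valuation ring. We allow $R$ to have mixed characteristic. Let $D$ be an effective Cartier divisor on $Y$ that does not contain the image of the generic point. We denote by $\ord_\gamma D$ the valuation of the pullback of a local equation of $D$. It is positive if and only if $\gamma$ maps the closed point into $D$.

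\begin{lemma}\label{lemma: comparison}
Assume that $Y-D=\Spec\Z[t_1,\dotsc,t_m]$ with $m\geq1$. Then there is an integer $c\geq1$ such that
\[
 \max_i\ \deg\gamma^\ast t_i \ \leq\ c\cdot\ord_\gamma D
 \qquad\text{and}\qquad
 \ord_\gamma D \ \leq\ c\cdot\max_i\ \deg\gamma^\ast t_i
\]
for every arc $\gamma$ in $Y$ that maps the generic point into $Y-D$.
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many affine open subschemes $V=\Spec A$ on which $D$ has an equation $f$. Every arc factors through one of them, so it suffices to find a constant for each $V$.

Since $t_i\in A[f^{-1}]$, we have $f^ct_i\in A$ for all $i$ if $c$ is large. This gives the first inequality. Since $Y$ is separated, $V\cap(Y-D)\to V\times(Y-D)$ is a closed immersion. This means that $t_1,\dotsc,t_m$ generate the $A$-algebra $A[f^{-1}]$. If $c$ is large, then $f^{-1}$ is a polynomial of degree at most $c$ in the $t_i$ with coefficients in $A$. This gives the second inequality.
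\end{proof}

\section{Coordinates that are generic at infinity}
\label{section: coordinates}

This section contains the main estimate of the paper. It concerns only affine space. We fix integers $n\geq1$ and $N\geq1$.

\subsection{The construction}

Choose pairwise distinct prime numbers
\[
 a_{j,i}\quad(1\leq i<j\leq n) \qquad\text{and}\qquad b_{j,i}\quad(1\leq j<i\leq n),
\]
and put $a_{j,j}=b_{j,j}=1$. We require that
\begin{equation}\label{eq: growth}
 a_{j,l}\ >\ N\cdot a_{j,i} \qquad\text{whenever } l<i\leq j.
\end{equation}
Such a choice exists because there are infinitely many primes. Define elements of $\Z[t_1,\dotsc,t_n]$ by
\begin{equation}\label{eq: coordinates}
 z_j \ =\ \sum_{i\leq j}\ t_i^{\,a_{j,i}} \qquad\text{and}\qquad y_j \ =\ \sum_{i\geq j}\ z_i^{\,b_{j,i}}.
\end{equation}
The difference $z_j-t_j$ depends only on $t_1,\dotsc,t_{j-1}$, and $y_j-z_j$ depends only on $z_{j+1},\dotsc,z_n$. Therefore
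\[
 \Z[t_1,\dotsc,t_n]\ =\ \Z[z_1,\dotsc,z_n]\ =\ \Z[y_1,\dotsc,y_n].
\]
We call $y_1,\dotsc,y_n$ a system of \emph{$N$-generic coordinates}.

\subsection{The record lemma}

Let $R$ be a discrete valuation ring with fraction field $K$. Consider a point $t=(t_1,\dotsc,t_n)\in K^n$, and let $z_j,y_j\in K$ be given by \eqref{eq: coordinates}.

\begin{df}
An index $i\in[n]$ is an \emph{$N$-record of $t$} if $\deg t_i>0$ and $\deg t_i>N\cdot\deg t_l$ for all $l<i$.
\end{df}

\begin{lemma}[\textbf{The record lemma}]\label{lemma: records}
Assume that $t\notin R^n$, and let $r$ be the number of $N$-records of $t$. Then at most $r-1$ of the elements $y_1,\dotsc,y_n$ lie in $R$.
\end{lemma}

\begin{proof}
Let $f$ be the smallest index with $\deg t_f>0$. Then $f$ is a record, $\deg z_j=0$ for $j<f$, and $\deg z_f=\deg t_f>0$. Let $s$ be the number of indices $j\geq f$ with $\deg z_j=0$.

We define a graph $\Gamma$, possibly with multiple edges, whose vertices carry positive weights. It has a vertex $T_i$ of weight $\deg t_i$ for every record $i$, and a vertex $Z_j$ of weight $\deg z_j$ for every $j$ with $\deg z_j>0$. Thus the number of vertices is
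\[
 r+(n-f+1)-s.
\]

\emph{Edges of the first kind.} We define one edge for each $j\geq f$. The maximum of the numbers $a_{j,i}\deg t_i$ for $i\leq j$ is positive. Every index $i$ at which it is attained is a record. Indeed, if $l<i$ and $\deg t_l>0$, then \eqref{eq: growth} yields
\[
 N\,a_{j,i}\deg t_l \ <\ a_{j,l}\deg t_l \ \leq\ a_{j,i}\deg t_i.
\]
If the maximum is attained at a unique index $i$, then $\deg z_j=a_{j,i}\deg t_i$, and we join $T_i$ to $Z_j$. Otherwise we choose two distinct indices $i$ and $i'$ at which it is attained, and we join $T_i$ to $T_{i'}$. Up to inversion, the ratio of the weights of the two ends is $a_{j,i}$ in the former case and $a_{j,i}/a_{j,i'}$ in the latter.

\emph{Edges of the second kind.} Let $H$ be the set of all $j$ such that $y_j\in R$ and $\deg z_i>0$ for some $i\geq j$. For $j\in H$, the maximum of the numbers $b_{j,i}\deg z_i$ for $i\geq j$ is positive. Since $\deg y_j=0$, it is attained at two distinct indices $i$ and $i'$. We choose such a pair and join $Z_i$ to $Z_{i'}$. Up to inversion, the ratio of the weights of the two ends is $b_{j,i}/b_{j,i'}$.

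We claim that $\Gamma$ is a forest. Along a cycle, the product of the ratios of successive weights is $1$. The ratios of different edges involve disjoint sets of primes. Thus every edge of a cycle has ratio $1$. But the only edges of ratio $1$ are those that join $T_j$ to $Z_j$ for some $j$, and no two of these share a vertex. So $\Gamma$ has no cycle.

A non-empty forest has fewer edges than vertices. Hence
\[
 (n-f+1)+|H| \ \leq\ r+(n-f+1)-s-1,
\]
which means that $|H|+s\leq r-1$.

Finally, let $j\notin H$ be an index with $y_j\in R$. Then $\deg z_i=0$ for all $i\geq j$. In particular, $j>f$ and $\deg z_j=0$, so there are at most $s$ such indices. Altogether, at most $|H|+s\leq r-1$ of the $y_j$ lie in $R$.
\end{proof}

\section{Regular torifications of cellular schemes}
\label{section: towers}

In this section, we isolate the properties of Bott-Samelson varieties that we need, and we translate the record lemma into a statement about closures.

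\subsection{Towers}

\begin{df}
A \emph{tower of height $n$} is a sequence of flat and proper morphisms
\[
 Y_n\ \longrightarrow\ Y_{n-1}\ \longrightarrow\ \dotsb\ \longrightarrow\ Y_0=\Spec\Z
\]
together with effective Cartier divisors $E_i\subset Y_i$ for $i\in[n]$ that satisfy the following condition. Let $D_m$ be the sum of the pullbacks of $E_1,\dotsc,E_m$ to $Y_m$. Then there are identifications
\[
 Y_m-D_m\ =\ \Spec\Z[t_1,\dotsc,t_m]
\]
under which the morphisms of the tower forget the last coordinate.

The \emph{depth} of a point of $Y_n$ is the number of indices $i$ for which its image in $Y_i$ lies on $E_i$.
\end{df}

\begin{lemma}\label{lemma: depth}
For every tower of height $n\geq1$, there is an integer $N\geq1$ with the following property. Let $\gamma:\Spec R\to Y_n$ be an arc that maps the generic point into $Y_n-D_n$, and let $t\in K^n$ be the corresponding point of $\A^n$. Then the depth of the image of the closed point is at least the number of $N$-records of $t$.
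\end{lemma}

\begin{proof}
Let $c$ be a constant that satisfies Lemma \ref{lemma: comparison} for all pairs $(Y_m,D_m)$ with $m\in[n]$, and put $N=c^2$. Let $d_m$ be the order of $D_m$ along the image of $\gamma$ in $Y_m$, where $d_0=0$.

Assume that the image of the closed point in $Y_i$ does not lie on $E_i$. Then $d_i=d_{i-1}$. If $i=1$, then $\deg t_1\leq c\,d_1=0$. If $i>1$, then
\[
 \deg t_i\ \leq\ c\,d_i\ =\ c\,d_{i-1}\ \leq\ N\cdot\max_{l<i}\ \deg t_l.
\]
In either case, $i$ is not an $N$-record.
\end{proof}

\subsection{The criterion}

\begin{df}
Let $X$ be a scheme with a decomposition into cells, and let $C$ be one of these cells, of dimension $n$. A \emph{resolving tower for $C$} is a tower of height $n$ together with a morphism $\pi:Y_n\to X$ such that
\begin{enumerate}
\item $\pi$ restricts to an isomorphism $Y_n-D_n\to C$;
\item $\pi$ maps every point of depth $r$ into a cell of dimension at most $n-r$.
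\end{enumerate}
\end{df}

Given a resolving tower, let $N$ be as in Lemma \ref{lemma: depth}, and choose $N$-generic coordinates $y_1,\dotsc,y_n$ on $C=\Spec\Z[t_1,\dotsc,t_n]$. For $J\subset[n]$, define the subschemes
\[
 A_J\ =\ \{\,y_j=0\text{ for }j\notin J\,\}
 \qquad\text{and}\qquad
 T_J\ =\ A_J\cap\{\,y_j\neq0\text{ for }j\in J\,\}
\]
of $C$. Then $A_J$ is a cell of dimension $|J|$, and $T_J$ is a dense torus in $A_J$. We have $A_J=\bigcup_{I\subset J}T_I$. In particular, the $T_J$ form a torification of $C$. If $n=0$, we put $T_\emptyset=A_\emptyset=C$.

\begin{thm}\label{thm: criterion}
Let $X$ be a scheme with a decomposition into cells such that every cell has a resolving tower. Then the tori $T_J$ of all cells form a regular torification of $X$. More precisely, the closure of $T_J$ is the union of $A_J$ and of the closures of certain cells of dimension $|J|-1$, and the closure of every cell is a union of cells.
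\end{thm}

\begin{proof}
Cells of dimension $0$ are sections of a separated morphism and therefore closed. Fix a cell $C$ of dimension $n\geq1$ and a subset $J\subset[n]$ with $k$ elements. Note that $\overline{T_J}=\overline{A_J}$.

We show that every point $x\in\overline{A_J}-A_J$ lies in a cell of dimension at most $k-1$. Let $K$ be the function field of $A_J$. There is a discrete valuation ring $R$ with fraction field $K$ that dominates the local ring of $\overline{A_J}$ at $x$ (see \cite[7.1.7]{EGA2}). This defines an arc $\delta:\Spec R\to X$ that maps the closed point to $x$. Let $t\in K^n$ be its restriction to the generic point. Then $t\notin R^n$. For otherwise $t$ would define an arc in $A_J$, which agrees with $\delta$ since $X$ is separated, and this contradicts $x\notin A_J$.

Since $Y_n$ is proper, $t$ extends to an arc $\gamma$ in $Y_n$, and since $X$ is separated, $\pi\circ\gamma=\delta$. The $n-k$ coordinates $y_j$ with $j\notin J$ vanish at $t$. By the record lemma (Lemma \ref{lemma: records}), $t$ has at least $n-k+1$ records. By Lemma \ref{lemma: depth}, $\gamma$ maps the closed point to a point of depth at least $n-k+1$. Its image $x$ under $\pi$ lies therefore in a cell of dimension at most $k-1$.

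Let $W$ be an irreducible component of $\overline{A_J}-A_J$. Its generic point lies in a cell $C'$ of dimension at most $k-1$. Thus $W$ is contained in $\overline{C'}$, which is irreducible of Krull dimension at most $k$. By Lemma \ref{lemma: purity}, $W$ has Krull dimension $k$. Hence $W=\overline{C'}$, and $C'$ has dimension $k-1$. This proves the description of $\overline{T_J}$.

For $J=[n]$, it says that $\overline C$ is the union of $C$ and of closures of cells of dimension $n-1$. By induction on $n$, the closure of every cell is a union of cells. Thus $\overline{T_J}$ is the union of the tori $T_I$ with $I\subset J$ and of certain cells, each of which is a union of tori. This finishes the proof.
\end{proof}

\section{Flag varieties and Chevalley groups}
\label{section: groups}

Throughout this section, $G$ is a split reductive group scheme over $\Z$ with split maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. Let $P\supset B$ be a parabolic subgroup and $W^P$ the set of minimal length representatives of $W/W_P$. We use the following standard facts (see \cite{Demazure} and \cite[Part II, Chapters 13 and 14]{Jantzen}).
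\begin{enumerate}
\item[(a)] The Schubert cells $C_w=BwP/P$ for $w\in W^P$ form a stratification of $G/P$. The closure of $C_w$ is the Schubert variety $X_w$.
\item[(b)] Let $w=s_1\dotsb s_n$ be a reduced expression of $w\in W^P$. Let $\dot s_i\in G(\Z)$ be a representative of the simple reflection $s_i$, and $x_i:\G_a\to G$ the corresponding positive root subgroup. Then
\[
 (t_1,\dotsc,t_n)\ \longmapsto\ x_1(t_1)\dot s_1\dotsb x_n(t_n)\dot s_n\,P
\]
is an isomorphism $\A^n_\Z\to C_w$.
\item[(c)] Let $L$ be an ample line bundle on $G/P$ that is associated to a character of $P$. For every $w\in W^P$, there is a section of $L$, namely an extremal weight vector, whose non-vanishing locus on $X_w$ is $C_w$.
\end{enumerate}

\subsection{Flag varieties and Schubert varieties}

\begin{prop}\label{prop: bott-samelson}
Every Schubert cell of $G/P$ has a resolving tower.
\end{prop}

\begin{proof}
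Let $w=s_1\dotsb s_n$ be as in (b), and let $P_i=B\cup Bs_iB$ be the minimal parabolic subgroup of $s_i$. Consider the Bott-Samelson schemes
\[
 Y_m\ =\ P_1\times^BP_2\times^B\dotsb\times^BP_m/B.
\]
The projection $Y_m\to Y_{m-1}$ is a locally trivial bundle with fibre $P_m/B\simeq\P^1_\Z$. The condition $g_m\in B$ on a point $[g_1,\dotsc,g_m]$ defines a section of this bundle, whose image is an effective Cartier divisor $E_m$. The complement $Y_m-D_m$ is given by the conditions $g_i\in Bs_iB$ for all $i\leq m$. It is isomorphic to $\A^m_\Z$ by means of
\[
 (t_1,\dotsc,t_m)\ \longmapsto\ [\,x_1(t_1)\dot s_1,\dotsc,x_m(t_m)\dot s_m\,].
\]
Thus we obtain a tower. By (b), the multiplication morphism $\pi:Y_n\to G/P$ restricts to an isomorphism $Y_n-D_n\to C_w$.

Let $[g_1,\dotsc,g_n]$ be a geometric point of depth $r$. Then $r$ of the $g_i$ lie in $B$, and each of the others lies in the double coset of a simple reflection. Since $BvB\cdot BsB\subset BvB\cup BvsB$ for every $v\in W$ and every simple reflection $s$, the product $g_1\dotsb g_n$ lies in $BvB$ for some $v$ of length at most $n-r$. The cell $BvP/P$ has dimension at most $n-r$, as required.
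\end{proof}

Together with Theorem \ref{thm: criterion}, this yields our main result.

\begin{thm}\label{thm: flag varieties}
The flag variety $G/P$ has a regular torification
\[
 G/P\quad=\quad\coprod_{w\in W^P}\ \coprod_{J\subset[\ell(w)]}\ T_{w,J},
 \qquad\qquad T_{w,J}\ \simeq\ \G_{m,\Z}^{|J|},
\]
such that $C_w$ is the union of the tori $T_{w,J}$. The closure of $T_{w,J}$ is the union of the tori $T_{w,I}$ with $I\subset J$ and of certain Schubert varieties $X_v\subset X_w$ with $\ell(v)=|J|-1$. In particular, every Schubert variety in $G/P$ has a regular torification. \qed
\end{thm}

The freedom in the choice of the exponents has the following consequence.

\begin{cor}\label{cor: non-uniqueness}
If $G/P$ has relative dimension $n\geq2$, then it has infinitely many pairwise non-isomorphic regular torifications.
\end{cor}

\begin{proof}
The anticanonical bundle of $G/P$ is ample. By (c), there is an anticanonical divisor $D$ whose complement is the open cell $\Spec\Z[t_1,\dotsc,t_n]$. Let $c$ be the constant of Lemma \ref{lemma: comparison} for $D$. It does not depend on the exponents in \eqref{eq: coordinates}.

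Consider the line $A_{\{1\}}$ in the open cell. Its equations $y_2=\dotsb=y_n=0$ are equivalent to $z_2=\dotsb=z_n=0$. Thus $t_1$ is a coordinate on this line, and $t_2=-t_1^{a_{2,1}}$. Apply Lemma \ref{lemma: comparison} to the valuation of $\Q(t_1)$ at infinity. It shows that the closure of the torus $T_{\{1\}}$ in $(G/P)_\Q$ is a curve of anticanonical degree at least $a_{2,1}/c$.

The largest anticanonical degree of the closure of a one-dimensional torus is an invariant of the isomorphism class of a torification. Since the prime $a_{2,1}$ can be chosen arbitrarily large, this invariant takes infinitely many values.
\end{proof}

\subsection{Chevalley groups}

In an affine scheme, we can move the coordinate hyperplanes away from the boundary altogether.

\begin{prop}\label{prop: affine}
Let $X$ be an affine scheme with a stratification. Assume that every stratum $S$ is isomorphic to $\G_{m,\Z}^d\times\A^e_\Z$ for some $d$ and $e$, and that $S$ is the non-vanishing locus of a regular function on $\overline S$. Then the stratification can be refined to a regular torification.
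\end{prop}

\begin{proof}
Fix a stratum $S$. Write $\overline S=\Spec A$ and
\[
 \mathcal O(S)\ =\ A[f^{-1}]\ =\ \Z[x_1^{\pm1},\dotsc,x_d^{\pm1},u_1,\dotsc,u_e].
\]
Choose $M\geq1$ such that $f^{M-1}u_j\in A$ for all $j$, and put
\[
 y_j\ =\ 1+f^Mu_j\ \in\ 1+fA.
\]
As a unit of $\mathcal O(S)$, the function $f$ is a Laurent monomial in the $x_i$ up to sign. Hence $\mathcal O(S)=\Z[x_1^{\pm1},\dotsc,x_d^{\pm1},y_1,\dotsc,y_e]$. For $J\subset[e]$, let $T_J\subset S$ be the subscheme where $y_j\neq0$ for $j\in J$ and $y_j=0$ for $j\notin J$. These subschemes are tori, and they decompose $S$.

The closure of $T_{[e]}$ is $\overline S$, which is a union of strata and therefore a union of tori. Let $J\neq[e]$ and choose $j\notin J$. Then $y_j$ vanishes on the closure of $T_J$, while it equals $1$ on $\overline S-S$. So the closure of $T_J$ is contained in $S$, where it is the union of the $T_I$ with $I\subset J$.
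\end{proof}

\begin{thm}\label{thm: chevalley groups}
Every split reductive group scheme $G$ over $\Z$ has a regular torification that refines the Bruhat decomposition.
\end{thm}

\begin{proof}
The double cosets $BwB$ are the inverse images of the Schubert cells under the flat morphism $G\to G/B$. Thus they form a stratification of the affine scheme $G$. Each of them is the product of $T$ with an affine space. A section of a line bundle on $G/B$ that is associated to a character of $B$ is a regular function on $G$. By (c), $BwB$ is the non-vanishing locus of such a function on $\overline{BwB}$. Hence Proposition \ref{prop: affine} applies.
\end{proof}

\begin{rem}
Since $G$ is affine, this torification is also affine in the sense of \cite{LL}. Each double coset contains exactly one torus whose dimension is the rank of $G$, and no smaller one. Thus the tori of minimal dimension are in bijection with $W$.
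\end{rem}

\section{Torified varieties without a regular torification}
\label{section: counterexamples}

In this section, we show that regular torifications do not exist in general. The obstruction is a curve on which three points are forced to be strata.

\subsection{Combs and blow-ups}

A \emph{comb} in a complex surface is a union $L\cup L_1\cup L_2\cup L_3$ of four distinct closed curves, each isomorphic to $\P^1$, such that $L_1$, $L_2$ and $L_3$ meet $L$ in three distinct points.

\begin{lemma}\label{lemma: comb}
Let $X$ be an irreducible complex surface with a regular torification. Then its open torus meets every comb in $X$.
\end{lemma}

\begin{proof}
Assume that a comb is disjoint from the open torus. Then each of its four curves is the closure of a one-dimensional torus, and thus a union of tori. So the finite sets $L\cap L_i$ are unions of tori as well. Consequently, the dense torus of $L$ is contained in the complement of three points of $\P^1$. This is absurd.
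\end{proof}

\begin{lemma}\label{lemma: blow-up}
Let $X$ be smooth of relative dimension two over $\Z$ with a torification. Let $p$ be a section of $X$ over $\Z$ that lies in a torus $\tau$ of dimension at most one. Then the blow-up of $X$ along $p$ has a torification that consists of the tori other than $\tau$ and of a decomposition of the inverse image of $\tau$ into tori of dimension at most one.
\end{lemma}

\begin{proof}
The exceptional divisor is isomorphic to $\P^1_\Z$. If $\tau=p$, we replace $\tau$ by the three tori $\{0\}$, $\G_{m,\Z}$ and $\{\infty\}$. If $\tau$ has dimension one, then $p$ is a Cartier divisor on $\tau$, so the strict transform of $\tau$ is isomorphic to $\tau$. It meets the exceptional divisor in a section, which we may take to be $\infty$. We replace $\tau$ by its strict transform, $\{0\}$ and $\G_{m,\Z}$.
\end{proof}

\subsection{The two surfaces}

\begin{thm}\label{thm: counterexamples}
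There are torified schemes $X$ and $X'$ of relative dimension two over $\Z$ such that $X$ is smooth and quasi-projective, $X'$ is integral and projective, and neither has a regular torification.
\end{thm}

\begin{proof}
We construct $X$. Start with the toric surface $\G_{m,\Z}\times\P^1_\Z$, and let $t$ be the coordinate of the first factor. Blow up the sections $(1,0)$ and $(1,\infty)$. On each of the two exceptional divisors, with the coordinate from the proof of Lemma \ref{lemma: blow-up}, blow up the sections $0$, $1$ and $\infty$. All centres lie in tori of dimension at most one. By Lemma \ref{lemma: blow-up}, the resulting smooth surface $X$ is torified. The fibre $\{t=1\}$ of $X_\C$ contains two disjoint combs, each of which is a union of irreducible components of this fibre.

Let $U\simeq\G_{m,\C}^2$ be an open torus of $X_\C$, with coordinates $x_1$ and $x_2$. Since $t$ is a unit on $X$, we have $t=\lambda x_1^{e_1}x_2^{e_2}$ on $U$ with $\lambda\in\C^\times$. The function field of $X_\C$ is a rational function field in one variable over $\C(t)$, in which $t$ is not a proper power. Thus $e_1$ and $e_2$ are coprime, and $U\cap\{t=1\}$ is irreducible. Since this set is open in the fibre, $U$ meets at most one of the two combs. By Lemmas \ref{lemma: base change} and \ref{lemma: comb}, $X$ has no regular torification.

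We construct $X'$. Let $\widetilde X$ be the blow-up of $\P^1_\Z\times\P^1_\Z$ along the six sections $\{0,1,\infty\}\times\{0,\infty\}$. Let $K_0$ and $K_\infty$ be the inverse images of $\P^1_\Z\times\{0\}$ and $\P^1_\Z\times\{\infty\}$. By Lemma \ref{lemma: blow-up}, $\widetilde X$ has a torification in which $K_0$ and $K_\infty$ are unions of tori. Inversion of the second coordinate lifts to an involution $\sigma$ of $\widetilde X$ that interchanges these two disjoint closed subschemes.

Let $X'$ be obtained from $\widetilde X$ by identifying $K_0$ with $K_\infty$ via $\sigma$. This pushout exists by \cite[Thm.\ 5.4]{Ferrand}. It is an integral scheme that contains $K_0$ as a closed subscheme with complement $\widetilde X-(K_0\cup K_\infty)$, so it is torified. The finite quotient morphism $\widetilde X\to\widetilde X/\sigma$ factors through $X'$. Thus $X'$ is finite over the projective scheme $\widetilde X/\sigma$ and therefore projective.

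The normalization $\widetilde X_\C\to X'_\C$ has two points over every point of the comb $K_{0,\C}$. So this comb lies in the singular locus, and it meets no open torus. By Lemmas \ref{lemma: base change} and \ref{lemma: comb}, $X'$ has no regular torification.
\end{proof}

\appendix

\section{Examples in dimension two}
\label{app: examples}

\subsection{The projective plane}

The cells of $\P^2$ are $\{[1:t_1:t_2]\}$, $\{[0:1:u]\}$ and the point $o=[0:0:1]$. A resolving tower for the open cell is the blow-up of $\P^2$ in $o$ with its projection to the $t_1$-line. With the exponents $a_{2,1}=2$ and $b_{1,2}=3$, formula \eqref{eq: coordinates} gives
\[
 y_2\ =\ t_2+t_1^2 \qquad\text{and}\qquad y_1\ =\ t_1+(t_2+t_1^2)^3.
\]
The two coordinate axes are the conic $s\mapsto[1:s:-s^2]$ and the sextic $s\mapsto[1:-s^3:s-s^6]$. Both meet the line at infinity only in $o$. Hence we obtain a regular torification for every choice of a coordinate on the one-dimensional cell.

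\subsection{The affine plane}

Stratify $\Spec\Z[x,u]$ by $\{x\neq0\}$ and $\{x=0\}$. On the open stratum, the proof of Proposition \ref{prop: affine} replaces $u$ by $1+xu$. We obtain a regular torification that consists of the torus $\{x(1+xu)\neq0\}$, the hyperbola $\{1+xu=0\}$ and two tori on the line $x=0$. The hyperbola is a closed torus of dimension one, and the decomposition of $\A^2$ into torus orbits contains no such torus. Thus regular torifications are not unique even for the affine plane.

\end{document}
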